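\documentclass[10pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newcommand{\RR}{\mathbb R}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\brak}[1]{\langle #1\rangle}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ray}{\mathrm{Ray}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of inviscid damping and sharp vorticity depletion
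for the 2D Euler equations linearized around a vortex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the weighted inviscid damping and vorticity depletion
theorem of Bedrossian, Coti Zelati and Vicol for strictly decreasing vortices, in a
corrected form. A correction is unavoidable: for every angular mode $k\geq2$ we show
that the optimal order of vanishing of the limiting vorticity profile at the origin is
$\sqrt{k^2+8}$, so the order $k+2$ in the original statement is false. Our estimates
cover the original range of derivatives and have a better dependence on $k$. The proof
rests on one weighted energy estimate for the real Rayleigh equation with a Dirichlet
condition at the critical layer.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statements of results}

Let $\Omega(r)$ be a radial vorticity on $\RR^2$, and set
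\[
u(r)=\frac1{r^2}\int_0^r\Omega(\rho)\rho\dd\rho,\qquad
\beta(r)=-\frac{\partial_r\Omega(r)}{r}.
\]
To first order, a perturbation $\omega(t,r)\e^{ik\theta}$ of this steady solution of
the Euler equations evolves by
\begin{equation}\label{eq:EU}
\partial_t\omega+iku\omega-ik\beta\psi=0,\qquad
\big(k^2-(r\partial_r)^2\big)\psi=r^2\omega,\qquad \omega(0)=\omega^{in}.
\end{equation}
Its velocity is given by $ru^r=ik\psi$ and $ru^\theta=-r\partial_r\psi$. The mode
$k=0$ is constant in time and negative modes follow by conjugation, so we take
$k\geq1$ throughout.

\subsection{Background}

Differential rotation winds $\omega$ into a spiral, and the velocity decays as a
result. The winding degenerates at the center of the vortex, where the nonlocal term
compensates by expelling vorticity. Bassom and Gilbert \cite{BG} described this by
formal asymptotics, in which the exponent $\sqrt{k^2+8}$ already appears. For shear
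flows the effect was identified by Bouchet and Morita \cite{BM} and proved by Wei,
Zhang and Zhao \cite{WZZ2}. See \cite{BCJ,DJ} for recent sharp results on shear flows
and on a dipole.

The first rigorous study of depletion for \eqref{eq:EU} is due to Bedrossian, Coti
Zelati and Vicol \cite{BCV}, whose main theorem asserts depletion of order $k+2$. They
construct the full Green's function of the Rayleigh equation at complex spectral
parameters and pass to the limit in iterated singular integrals. Ren, Wang, Wei and
Zhang \cite{RWWZ} later approached damping and axisymmetrization by a vector field
method. The work closest to ours is that of Ionescu and Jia \cite{IJ}. Using a weighted
limiting absorption principle, they obtained depletion of order $\sqrt{k^2+8}$ for
Gevrey vortices and data, with weights that stop improving beyond a fixed value of $k$.
They pointed out the difference from the exponent of \cite{BCV} without resolving it.

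\subsection{Statement of main results}

We assume that $\Omega$ is smooth on $\RR^2$ and that
\begin{equation}\label{eq:V}
\Omega\geq0,\qquad |(r\partial_r)^j\Omega|\lesssim_j\brak r^{-6}\quad(j\geq0),\qquad
\beta>0\ \text{ on }[0,\infty).
\end{equation}
These are conditions (V1)--(V3) of \cite{BCV} as they are used there; see
\cite[Lemma 2.1]{BCV}. The datum is the $k$-th Fourier coefficient of a smooth
function and belongs to $L^2_\beta=L^2(r\beta^{-1}{\rm d}r)$. We also require
\begin{equation}\label{eq:ortho}
\int_0^\infty\omega^{in}r^2\dd r=0\qquad\text{if }k=1.
\end{equation}
Fix a smooth cut-off $\chi$ equal to $1$ on $[0,1/2]$ and to $0$ on $[3/4,\infty)$,
and define $F$ by
\begin{equation}\label{eq:F}
\omega^{in}=\omega^{in}_{k,0}\,\frac{\beta(r)}{\beta(0)}\chi(r)r^k+\frac{F}{\sqrt r},
\qquad \omega^{in}_{k,0}=\lim_{r\to0}r^{-k}\omega^{in}.
\end{equation}
The exponents and weights are
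\begin{gather*}
\mu=\sqrt{k^2+8},\qquad \nu=\frac{\mu-k}2\in(0,1],\\
W_\sigma=\min\{r^{\mu-2\sigma-\delta},r^{-k-p}\},\qquad
w_\sigma=\min\{r^{\mu-2\sigma-\delta},r^{-k+\delta}\},\qquad 0\leq\sigma\leq1,
\end{gather*}
with $\delta$ and $p$ specified below. Both $W_\nu$ and $w_\nu$ equal $r^{k-\delta}$
for $r\leq1$. The norms are
\[
\norm{g}_{n,w}=\sum_{j=0}^nk^{-j}\Big\|\frac{(r\partial_r)^jg}{w}\Big\|_{L^2({\rm d}r/r)},
\qquad N_n=|\omega^{in}_{k,0}|+\norm{F/\sqrt r}_{n,W_0}.
\]

\begin{theorem}\label{thm:main}
Assume \eqref{eq:V} and \eqref{eq:ortho}. Let $0<\delta\leq1/2$ and $p=6-\delta$; for
$k=1$ we also allow $p=6+\delta$. The solution of \eqref{eq:EU} can be written as
$\omega=\e^{-iktu}(f_1+f_2)$ so that, for all $t\in\RR$ and $\nu\leq\sigma\leq1$,
\begin{subequations}\label{eq:dep}
\begin{align}
\norm{f_1(t)}_{n,W_0}&\lesssim N_n,&&0\leq n\leq\max(2,k),\label{eq:f1}\\
\norm{f_2(t)}_{n,W_\sigma}&\lesssim\brak t^{-\sigma}N_{n+1},
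&&0\leq n\leq\max(1,k-1).\label{eq:f2}
\end{align}
\end{subequations}
Moreover,
\begin{subequations}\label{eq:ID}
\begin{align}
k\norm{\psi(t)}_{0,w_\sigma}=\norm{ru^r(t)}_{0,w_\sigma}
&\lesssim\brak t^{-1-\sigma}N_2,\label{eq:ur}\\
\norm{ru^\theta(t)}_{0,w_\nu}&\lesssim\brak t^{-1}N_1.\label{eq:ut}
\end{align}
\end{subequations}
When $k=1$, estimate \eqref{eq:ur} and the case $n=1$ of \eqref{eq:f2} are asserted
only for $p=6+\delta$. The constants depend only on $\Omega,\chi,\delta$ and $n$.
\end{theorem}

\begin{remark}[Comparison with the original statement]\label{rmk:comp}
In this notation, \cite[Theorem 1.1]{BCV} asserts \eqref{eq:dep} and \eqref{eq:ID} for
$\sigma=\nu$ and $p=6-\delta$, with $(\mu,\nu)$ replaced by $(k+2,1)$. Their spaces
$L^2_{f,\delta}$ and $L^2_{\psi,\delta}$ carry the norms $\norm\cdot_{0,W_\nu}$ and
$\norm\cdot_{0,w_\nu}$. \emph{That statement is false, and we do not prove it.}
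Theorem \ref{thm:main} is weaker in three respects:
\begin{enumerate}
\item[(i)] For $k\geq2$ we have $\mu<k+2$ and $\nu<1$. For $k=1$ the exponents agree.
\item[(ii)] For $k=1$, two of the estimates require slightly more decay of the datum at
infinity.
\item[(iii)] Estimate \eqref{eq:f2} uses $n+1$ derivatives of the datum. So does
\cite[Proposition 2.13]{BCV}, and the $n$ in their theorem appears to be a misprint.
\end{enumerate}
In every other respect it is at least as strong. The same $\delta$ appears on both
sides, and the powers of $k$ are smaller, even after using
$\brak t^{-1}\leq k\brak{kt}^{-1}$. The original time decay rates hold for all $k$ with
the choice $\sigma=1$, which relaxes only the weight at the origin.
\end{remark}

Each of the three changes answers a counterexample.

\begin{theorem}\label{thm:sharp}
Let $0<\delta\leq1/2$.
\begin{enumerate}
\item[(i)] Assume \eqref{eq:V}. Let $k\geq2$ and let $\omega^{in}\in C_c^\infty(0,\infty)$
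be nonnegative and nonzero. There is no decomposition $\omega=\e^{-iktu}(f_1+f_2)$ in
which, as $t\to\infty$, $r^{-\mu}f_1$ stays bounded in $L^2((0,1),{\rm d}r/r)$ and
$f_2\to0$ in $L^2_{loc}(0,\infty)$. The bound $\norm{\psi}_{0,w_\nu}=O(t^{-1-\sigma})$
fails for every $\sigma>\nu+\delta/2$, and in particular for $\sigma=1$.
\item[(ii)] Let $k=1$ and $\Omega=\brak r^{-6}$. There is an admissible datum, vanishing
near the origin and with all $N_n$ finite for $p=6-\delta/4$, for which
$\norm\psi_{0,w_1}=O(t^{-2})$ fails.
\item[(iii)] Assume \eqref{eq:V} and let $k=1$. The case $n=0$ of \eqref{eq:dep} fails
if $N_1$ is replaced by $N_0$, whatever decomposition is used.
\end{enumerate}
\end{theorem}

The qualitative conclusions of \cite{BCV} are unaffected.

\begin{corollary}[Axisymmetrization and scattering]\label{cor:scat}
As $t\to\pm\infty$, the profile $\e^{iktu}\omega(t)$ converges in $L^2_\beta$, and
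$\omega(t)\rightharpoonup0$. If $p=6-\delta$ and $N_1$ is finite with $\delta/2$ in place
of $\delta$, the profile also converges in $\norm\cdot_{0,W_\nu}$.
\end{corollary}

We write $\brak r=(1+r^2)^{1/2}$ and $\alpha=\delta/2$. Except in Appendix
\ref{sec:sharp}, constants in $\lesssim$ and $\approx$ depend only on
$\Omega,\chi,\delta$ and the number of derivatives taken.

\section{Preliminaries and outline of the proof}

From now on functions of $r$ are regarded as functions of $x=\log r$. A prime denotes
$\partial_x$, and $L^2,H^1$ refer to ${\rm d}x$ on $\RR$. A second variable $y=\log r_c$
marks the critical layer, and we put
\[
c=u(y),\qquad s=x-y,\qquad\tau=\tanh s,\qquad b=r^2\beta,\qquad u_0=u|_{r=0},\qquad
A=k^2-\partial_x^2.
\]
Thus $\psi=A^{-1}(r^2\omega)$, where $A^{-1}$ is convolution with $\e^{-k|x|}/(2k)$.
For a smooth function $a(x,y)$, the notation $a=\cO(M)$ means that $a$ and each of its
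partial derivatives is $\lesssim M$ in absolute value.

\subsection{The vortex and the self-adjoint structure}

\begin{lemma}\label{lem:vortex}
We have $u''+2u'=-b$, $\ -u'\approx\e^{-2|x|}$ and $u'=\cO(\e^{-2|x|})$. As $r\to0$,
\begin{equation}\label{eq:eight}
\frac b{u_0-u}=8+O(r^2),\qquad \frac b{|u'|}\to4.
\end{equation}
The function $q=\tau/(u(y)-u(x))$ is smooth and positive on $\RR^2$, and $q=\cO(q)$.
Moreover $q\approx\e^{2d}$, where $d$ is the distance from $0$ to the segment joining
$x$ and $y$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:vortex}]
Differentiating $\Omega=2u+u'$ gives the identity, and integrating it gives
$u'=-r^{-2}\int_{-\infty}^xr^4\beta\dd x$. By our assumptions,
$\beta=\cO(\brak r^{-8})$, and near $r=0$ it is a positive constant plus $O(r^2)$. This
gives the size of $u'$ and \eqref{eq:eight}. Higher derivatives are bounded by
differentiating $u''=-2u'-b$.

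For $|s|\leq1$ the claims on $q$ follow from
$1/q=-(s/\tau)\int_0^1u'(y+\xi s)\dd\xi$. For $|s|\geq1$ we have
$|u(y)-u(x)|\approx\e^{-2d}$, and every derivative of this difference is
$\lesssim|u'(x)|+|u'(y)|\lesssim\e^{-2d}$.
\end{proof}

We use the ground state identity twice. If $\phi>0$ on an open interval $I$ and $\phi'$
is locally Lipschitz, then
\begin{equation}\label{eq:gs}
\int_I|v'|^2+\frac{\phi''}{\phi}|v|^2=\int_I\phi^2\,|(v/\phi)'|^2\geq0,
\qquad v\in C_c^\infty(I).
\end{equation}
Equation \eqref{eq:EU} reads $\partial_t\omega+ikL\omega=0$, where
$L\omega=u\omega-\beta A^{-1}(r^2\omega)$. The inner product of $L^2_\beta$ is
$\brak{\omega_1,\omega_2}_\beta=\int\omega_1\overline{\omega_2}\,r^2\beta^{-1}\dd x$.

\begin{lemma}\label{lem:L}
The operator $L$ is bounded and self-adjoint on $L^2_\beta$. Its spectrum lies in
$[0,u_0]$, and $u_0$ is not an eigenvalue. Its kernel is trivial for $k\geq2$ and is
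spanned by $r\beta$ for $k=1$. In particular, $\omega^{in}\perp\ker L$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:L}]
The unitary map $\omega\mapsto r\omega/\sqrt\beta$ onto $L^2$ turns $L$ into
$u-\sqrt bA^{-1}\sqrt b$. So $L$ is bounded and self-adjoint, and
$\brak{L\omega,\omega}_\beta<u_0\norm\omega_\beta^2$ for $\omega\neq0$. Since
$\int r^2\omega\overline\psi=\int|\psi'|^2+k^2|\psi|^2$, expanding the square gives
\[
\brak{L\omega,\omega}_\beta=\int\frac{r^2}{\beta u}|u\omega-\beta\psi|^2
+\int|\psi'|^2+\Big(k^2-\frac bu\Big)|\psi|^2\geq(k^2-1)\norm\psi_{L^2}^2.
\]
The inequality is \eqref{eq:gs} with $\phi=ru$, for which $\phi''/\phi=1-b/u$. If $k=1$,
then $L\omega=0$ means that $\omega=\beta\psi/u$ and that $\psi\in H^1$ solves the same
equation as $ru\in H^1$. Their Wronskian is constant and integrable, hence zero. Thus
$\psi$ is a multiple of $ru$.
\end{proof}

\subsection{A class of singular kernels}

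The commuting vector fields $D_0=\partial_x+\partial_y$ and $D_1=\tau\partial_x$ are
tangent to the diagonal. In the coordinates $(s,y)$ they are $\partial_y$ and
$\tau\partial_s$.

\begin{definition}
We write $K\in\cS(M)$ if $K(x,y)$ is smooth off the diagonal and, for all $i,j\geq0$,
the function $K_{ij}=k^{-i-j}D_0^iD_1^jK$ extends continuously to $\RR^2$ and satisfies
\[
k|K_{ij}|+|\tau|^{1/2}|\partial_xK_{ij}|\lesssim M.
\]
\end{definition}

The class $\cS(M)$ is preserved by $k^{-1}D_0$ and $k^{-1}D_1$. Multiplication by a
function that is $\cO(M')$ maps it into $\cS(MM')$. Its elements are locally H\"older
continuous and locally in $W^{1,1}$. They can therefore be multiplied by
\[
\frac1{u(x)-u(y)\pm i0}=-\frac q{\tau\mp i0},\qquad\text{where}\qquad
\frac1{\tau\mp i0}={\rm p.v.}\frac1\tau\pm i\pi\delta_{s=0}.
\]

\begin{lemma}\label{lem:SIO}
Let $K\in\cS(M)$. Let $a_1,a_2$ be positive functions whose logarithms are Lipschitz
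with constant $\lesssim k$. If $a_1(x)a_2(y)\,qM\lesssim\e^{-\alpha|s|}$ on the support
of $K$, then the kernels
\[
\frac{a_1(x)K(x,y)a_2(y)}{u(x)-u(y)\pm i0}
\]
define operators of norm $\lesssim1$ on $L^2$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:SIO}]
The function $\widetilde K=a_1qKa_2$ satisfies
$|\widetilde K|+|\tau|^{1/2}|\partial_x\widetilde K|\lesssim\e^{-\alpha|s|}$. Hence
\[
\frac{\widetilde K(x,y)}{\tau\mp i0}
=\widetilde K(y,y)\frac{\one_{|s|<1}}{s\mp i0}+O\big(|\tau|^{-1/2}\e^{-\alpha|s|}\big).
\]
The distribution $\one_{|s|<1}/(s\mp i0)$ has a bounded Fourier transform, and Young's
inequality applies to the remainder.
\end{proof}

All our majorants are piecewise exponential. Let $\ell_-$ and $\ell_+$ be the lengths of
the parts of the segment joining $x$ and $y$ that lie in $(-\infty,0)$ and $(0,\infty)$.
We write
\[
[a_-,a_+]=\exp(a_-\ell_-+a_+\ell_+).
\]
Brackets are multiplied by adding their entries. A bracket is at most $\e^{-\alpha|s|}$
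when both entries are at most $-\alpha$.

\subsection{Outline of the proof}

For $0<{\rm Re}\,z<u_0$ and ${\rm Im}\,z\geq0$, define the Rayleigh operator
\[
\Ray_z=A-\frac b{u-z}:H^1\to H^{-1}.
\]
For real $z=c$ the denominator is read as $u-c-i0$, which is meaningful because
$H^1\subset C^{1/2}$. This operator is symmetric for the \emph{bilinear} pairing
$\brak{\cdot,\cdot}$ of $H^{-1}$ with $H^1$. We need its Green's function only for real
$z$, and only with the source at the critical layer. Set
\[
E=[\alpha-\mu,\alpha-k]\quad\text{for }y\leq x,\qquad
E=[\alpha-k,2-k]\quad\text{for }x\leq y.
\]

\begin{proposition}\label{prop:G}
There is $G\in\cS(E)$ such that $G(\cdot,y)\in H^1$ and $\Ray_cG(\cdot,y)=\delta_y$ for
every $y$. Moreover, $\Ray_c$ is injective.
\end{proposition}

This is proved in \S\ref{sec:G}. In \S\ref{sec:rep} we show, by a qualitative argument,
that $G$ diagonalizes $L$.

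\begin{proposition}\label{prop:rep}
There is a bounded operator $T$ on $L^2_\beta$, isometric on $(\ker L)^\perp$, such that
the solution of \eqref{eq:EU} is
\begin{equation}\label{eq:rep}
\omega(t)=T^*\big(\e^{-iktu}h\big),\qquad h=T\omega^{in}.
\end{equation}
For $\omega=\beta\eta$ with $\eta\in H^1$, the function $T\omega$ is continuous and
\begin{equation}\label{eq:T}
T\omega(y)=\beta(y)\brak{A\eta,G(\cdot,y)}
=\omega(y)+\int\frac{\beta(y)r^2G(x,y)}{u(x)-u(y)-i0}\,\omega(x)\dd x.
\end{equation}
\end{proposition}

In \S\ref{sec:est} we apply Lemma \ref{lem:SIO} once to $T$ and once to $T^*$ and obtain
\eqref{eq:dep}. Appendix \ref{sec:ID} deduces \eqref{eq:ID}, which completes the proof
of Theorem \ref{thm:main}. No quantitative estimate off the real axis is needed, nor any
limit of resolvents at the ends of the spectrum. Appendix \ref{sec:sharp} proves Theorem
\ref{thm:sharp}.

Several ingredients are borrowed. From \cite{BCV} we take the splitting \eqref{eq:F},
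the comparison with the explicit solution for $k=1$, the idea of separating $f_2$ by a
cut-off in $r/r_c$, and the passage from \eqref{eq:dep} to \eqref{eq:ID}. The field $X$
in \S\ref{sec:est} is the good derivative of \cite{WZZ1,BCV}. The logarithmic variables,
the field $D_0$, and the role of the constant $8$ in \eqref{eq:eight} come from
\cite{IJ}. So does the observation that the spectral density has a point source at the
critical layer; see also \cite{BCJ}. Limiting absorption in $H^1$ was used in
\cite{WZZ2}. The operator $T$ is a wave operator, as in \cite{LWZ} for $k=1$ and
\cite{WZZ3} for shear flows. The weighted energy method is Agmon's \cite{Ag}.

\section{The Rayleigh problem with a source at the critical layer}\label{sec:G}

\subsection{The mode $k=1$}

By Lemma \ref{lem:vortex}, $r(u-c)$ solves the homogeneous equation. The function
\begin{equation}\label{eq:G1}
G(x,y)=\frac{r(u(x)-c)}{r_cu'(y)}\one_{x<y}
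=\tau\one_{s<0}\cdot\frac{\e^s}{q|u'(y)|}
\end{equation}
vanishes at $x=y$, where its $x$-derivative jumps by $-1$. Hence $\Ray_cG=\delta_y$. In
the last expression the first factor is in $\cS(1)$. The second is $\cO([-1,1])$ for
$x<y$. So $G\in\cS(E)$.

For any $k$, once $G$ is constructed, a solution $\varphi\in H^1$ of $\Ray_c\varphi=0$
satisfies
\begin{equation}\label{eq:vanish}
\varphi(y)=\brak{\Ray_cG,\varphi}=\brak{\Ray_c\varphi,G}=0.
\end{equation}
The potential $-b/(u-c)$ is positive for $x>y$, so testing with
$\overline\varphi\one_{x>y}$ shows that $\varphi=0$ there. For $k=1$ and $x<y$, the
Wronskian of $\varphi$ and $G$ is constant and integrable, hence zero. So $\varphi$ is a
multiple of $G$, and therefore $\varphi=0$. This proves Proposition \ref{prop:G} for
$k=1$.

\subsection{The homogeneous problem for $k\geq2$}

Write the potential as
\[
V=\frac{b(x)}{c-u(x)}=\frac B\tau,\qquad B=b(x)q=\cO(\brak r^{-4}).
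\]
Let $\cH$ be the space of $H^1$ functions that vanish at $s=0$. On $\cH$ the singularity
of $V$ is controlled by Hardy's inequality $\norm{v/\tau}_{L^2}\lesssim\norm v_{H^1}$.
The next lemma is the main estimate of the paper.

\begin{lemma}\label{lem:coer}
For each $y$ there is a Lipschitz function $\Theta(x)$, with
$0\leq\Theta\leq(\mu-\alpha)|s|$ and $\e^{-\Theta}\lesssim E$, such that
\[
Q(v):=\int|v'|^2+\big(k^2+V-(\Theta')^2\big)|v|^2\dd x\gtrsim\norm v_{H^1}^2,
\qquad v\in\cH.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:coer}]
By Lemma \ref{lem:vortex} there is $R\geq1$, depending only on $\Omega$ and $\alpha$,
such that
\[
\frac b{u_0-u}\geq8-\alpha\quad\text{for }x\leq-R,\qquad
\frac{2|u'|}{u-c}\leq\alpha\quad\text{for }x\leq x_*:=\min(y,0)-R.
\]
For the second bound, use $u(x)-c\geq u(x)-u(x+R)\gtrsim\e^{2R}|u'(x)|$. Let $\Theta$
vanish at $y$ and increase away from $y$ at the rate
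\[
|\Theta'|=\begin{cases}\mu-\alpha,&y<x<-R,\\ k-\alpha,&x>\max(y,-R),\end{cases}
\qquad
|\Theta'|=\begin{cases}k-1,&x_*-1<x<y,\\ k-\alpha,&x<x_*-1.\end{cases}
\]
This rate falls below the one prescribed by $E$ only on an interval of length at most
$R+1$, and there by at most $2$. So $\e^{-\Theta}\lesssim E$.

We first prove $Q(v)\geq\alpha\norm v_{L^2}^2$. By density we may take $v$ smooth with
compact support in $\{x\neq y\}$, and we treat the two sides separately.

For $x>y$ we have $V\geq b/(u_0-u)>0$. Thus $k^2+V-(\Theta')^2$ is at least
$\mu^2-\alpha-(\mu-\alpha)^2$ if $x<-R$, and at least $k^2-(k-\alpha)^2$ otherwise. Both
numbers exceed $\alpha$.

For $x<y$, let $\zeta$ equal $0$ for $x\leq x_*-1$, equal $1$ for $x\geq x_*$, and be
linear in between. Apply \eqref{eq:gs} with $\phi=(u-c)\exp\int^x\zeta$. Since
$V=(u''+2u')/(u-c)$,
\[
V-\frac{\phi''}\phi=2(1-\zeta)\frac{u'}{u-c}-\zeta'-\zeta^2
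\geq-\alpha-2\cdot\one_{x>x_*-1}.
\]
It remains to note that $k^2-(k-\alpha)^2-\alpha\geq\alpha$ and, because $k\geq2$, that
$k^2-(k-1)^2-\alpha-2\geq\alpha$.

Finally, $k^2-(\Theta')^2\geq-8$ and
$\int|V||v|^2\lesssim\norm v_{H^1}\norm v_{L^2}$. Hence also
$Q(v)\geq\frac12\norm{v'}_{L^2}^2-C\norm v_{L^2}^2$. A convex combination of the two
lower bounds finishes the proof.
\end{proof}

\begin{lemma}\label{lem:g}
For each $y$ there is a real solution $g(\cdot,y)\in H^1$ of $g''=(k^2+V)g$ on
$\{x\neq y\}$ with $g(y,y)=1$. It has the form $g=\e^{-\mu|s|}+v$, where
\begin{equation}\label{eq:v}
|\partial_x^iD_0^jv|\lesssim k^i|\tau|^{1/2-i}E,\qquad i,j\geq0.
\end{equation}
In particular, $k^{-1}g\in\cS(E)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:g}]
We work in the coordinates $(s,y)$, in which $\cH$ does not depend on $y$. By Hardy's
inequality, $P=A+V:\cH\to\cH^*$ depends smoothly on $y$. It is invertible by Lemma
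\ref{lem:coer} and the Lax--Milgram theorem. Moreover, for real $v\in\cH$,
\begin{equation}\label{eq:agmon}
Pv=J/\tau\qquad\Longrightarrow\qquad
\norm{\e^\Theta v}_{H^1}\lesssim\norm{\e^\Theta J}_{L^2}.
\end{equation}
Indeed, with $\Theta_N=\min(\Theta,N)$ we have
\[
Q(\e^{\Theta_N}v)\leq\brak{Pv,\e^{2\Theta_N}v}
\lesssim\norm{\e^\Theta J}_{L^2}\norm{\e^{\Theta_N}v}_{H^1},
\]
and we let $N\to\infty$.

The equation for $g$ is $Pv=(8-V)\e^{-\mu|s|}$. This defines $v\in\cH$ as a smooth
function of $y$. Differentiating it $j\geq1$ times gives
\[
PD_0^jv=-\frac1\tau\sum_{l<j}\binom jl(D_0^{j-l}B)\,D_0^lg.
\]
Since $\e^\Theta\e^{-\mu|s|}\leq\e^{-\alpha|s|}$, induction and \eqref{eq:agmon} yield
$\norm{\e^\Theta D_0^jv}_{H^1}\lesssim1$ for all $j$. An element of the unit ball of
$\cH$ is $O(|\tau|^{1/2})$, so \eqref{eq:v} holds for $i=0$.

The $s$-derivatives are read off from the equations. Given $s\neq0$, take the interval
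centered at $s$ of length $\ell=\frac12\min(|s|,1/k)$. On it, $E$, $|\tau|$ and
$\e^{-\mu|s|}$ vary by bounded factors. Rescale this interval to unit length. Then
$v,\dots,D_0^jv$ solve a linear second order system whose coefficients have bounded
derivatives of all orders. The forcing and its derivatives are
$\lesssim\ell\e^{-\mu|s|}\lesssim|\tau|^{1/2}E$. The system bounds the second
derivatives, interpolation bounds the first, and differentiating the system bounds the
rest. Thus $|\partial_s^iD_0^jv|\lesssim\ell^{-i}|\tau|^{1/2}E$, and
$\ell^{-1}\lesssim k/|\tau|$.
\end{proof}

\subsection{Normalization}

\begin{proof}[Proof of Proposition \ref{prop:G} for $k\geq2$]
The functional $\Ray_cg$ vanishes on $\cH$, so it equals $m(y)\delta_y$ for some number
$m(y)$. Testing with $\e^{-k|s|}$ and using that $\tau$ is odd, we find
\[
m=2k+\int\frac{Bg\,\e^{-k|s|}}{\tau+i0}\dd s
=2k-i\pi B(y,y)+\int\frac{(B-B(y,y))\e^{-\mu|s|}+Bv}{\tau}\,\e^{-k|s|}\dd s.
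\]
We have $B=\cO(\e^{|s|}\brak{r_c}^{-1})$ and $E\leq1$. By \eqref{eq:v}, the last
numerator and its $D_0$-derivatives are $\lesssim|\tau|^{1/2}\e^{|s|}\brak{r_c}^{-1}$.
Therefore
\[
|\partial_y^j(m-2k)|\leq C_j\brak{r_c}^{-1},\qquad j\geq0,
\]
with $C_j$ independent of $k$. If $k\brak{r_c}\geq C_0$, this gives $|m|\geq k$.
Otherwise $k$ and $r_c$ are bounded, and \eqref{eq:eight} gives
$|m|\geq|{\rm Im}\,m|=\pi b(y)/|u'(y)|\gtrsim1$. So $|m|\approx k$ in all cases, and
$k/m=\cO(1)$. Hence $G=g/m$ has the required properties.

If $\Ray_c\varphi=0$, then $\varphi\in\cH$ by \eqref{eq:vanish}. So $P\varphi=0$, and
$\varphi=0$.
\end{proof}

\section{The representation formula}\label{sec:rep}

In this section $k$ is fixed and no uniformity is needed.

\begin{proof}[Proof of Proposition \ref{prop:rep}]
Let $\Lambda_z=\log(u-z)-\log(u_0-z)$, with a branch of the logarithm that is continuous
on the closed lower half-plane minus $0$. This function is $O(r^2)$ at the origin, is
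bounded at infinity, and has at worst a logarithmic singularity. So
$z\mapsto\brak r^{-4}\Lambda_z$ is continuous into $L^2$, up to the real interval
$(0,u_0)$. Now
\[
\frac b{u-z}=\frac b{u'}\Lambda_z',\qquad\frac b{u'}=\cO(\brak r^{-4}),
\]
and $H^1$ is an algebra. Hence $\Ray_z$ is continuous in operator norm up to $(0,u_0)$.

For ${\rm Im}\,z>0$ the potential is bounded and decays at both ends, so
$\Ray_z-A:H^1\to H^{-1}$ is compact. The norm limit $\Ray_c-A$ is then compact too. By
Proposition \ref{prop:G} and the Fredholm alternative, $\Ray_c$ is invertible. Thus
$\Ray_z^{-1}$ exists and is continuous for $z$ near $(0,u_0)$ with ${\rm Im}\,z\geq0$.

Let $\omega=\beta\eta$ with $\eta\in H^1$, and put $Y_z=\Ray_z^{-1}A\eta$. For
$z=c+i\eps$ we have $A^{-1}\big(bY_z/(u-z)\big)=Y_z-\eta$, which says that
$(L-z)^{-1}\omega=\beta Y_z/(u-z)$. Consequently, as $\eps\to0^+$,
\[
\frac\eps\pi\norm{(L-z)^{-1}\omega}_\beta^2
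=\frac1\pi\int\frac{\eps\,b|Y_z|^2}{(u-c)^2+\eps^2}\dd x
\longrightarrow\frac{b(y)|Y_c(y)|^2}{|u'(y)|},
\]
locally uniformly in $c\in(0,u_0)$. The left side is the Poisson integral of the
spectral measure of $\omega$. So the right side is the density of that measure on
$(0,u_0)$.

Define $T\omega(y)=\beta(y)Y_c(y)$, and let $\Pi$ be the orthogonal projection onto
$(\ker L)^\perp$. By Lemma \ref{lem:L}, $\Pi$ is the spectral projection of $(0,u_0)$.
Changing variables from $c$ to $y$ gives
\[
\brak{\e^{-iktL}\Pi\omega,\omega}_\beta=\brak{\e^{-iktu}T\omega,T\omega}_\beta.
\]
The case $t=0$ shows that $T$ extends to $L^2_\beta$ with $T^*T=\Pi$. Polarization then
gives \eqref{eq:rep}. Finally, by symmetry,
\[
Y_c(y)=\brak{\Ray_cG,Y_c}=\brak{A\eta,G}=\brak{AG,\eta}
=\eta(y)+\int\frac{bG\eta}{u-c-i0}\dd x,
\]
which is \eqref{eq:T}.
\end{proof}

Taking the adjoint of \eqref{eq:T}, we obtain for $h\in C_c^\infty(\RR)$
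\begin{equation}\label{eq:profile}
\e^{iktu}T^*(\e^{-iktu}h)=h+I_t[K]h,\qquad K=\beta(x)r_c^2\,\overline{G(x,y)},
\end{equation}
where for any kernel $K$ we set
\[
I_t[K]h(x)=\int\frac{\e^{ikt(u(x)-u(y))}}{u(x)-u(y)+i0}K(x,y)h(y)\dd y.
\]

\section{Estimates on $(r\partial_r)^nf_1$ and $(r\partial_r)^nf_2$}\label{sec:est}

Put $\lambda=u'(x)/u'(y)$. The definitions and Lemma \ref{lem:vortex} give the following
upper bounds, up to constants. The first two rows are equalities.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
&y<x&x<y\\\hline
E&[\alpha-\mu,\ \alpha-k]&[\alpha-k,\ 2-k]\\
W_0(y)/W_0(x)&[\delta-\mu,\ k+p]&[\mu-\delta,\ -k-p]\\
r^2\brak{r_c}^{-8}q&[0,\ 2]&[-2,\ -8]\\
r_c^2\brak r^{-8}q&[-2,\ -8]&\brak r^{-4}[0,\ 2]\\
1+\lambda&[2,\ 0]&[0,\ 2]
\end{array}
\end{equation}

Two remarks apply throughout this section. First, it is enough to prove operator bounds
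on $C_c^\infty(\RR)$, since truncation and mollification converge simultaneously in
$L^2_\beta$ and in $\norm\cdot_{n,W_0}$. Second, integrations by parts across the
diagonal are justified by replacing $i0$ with $i\eps$ and letting $\eps\to0$. They
produce no boundary terms, because kernels in $\cS(M)$ are continuous.

\subsection{The limiting profile}

\begin{lemma}\label{lem:h}
The function $h=T\omega^{in}$ satisfies $\norm h_{n,W_0}\lesssim N_n$ for all $n\geq0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:h}]
First let $p=6-\delta$. The numerator in \eqref{eq:T} belongs to $\cS(M)$ with
$M=r^2\brak{r_c}^{-8}E$. By \eqref{eq:table},
\begin{equation}\label{eq:schurT}
qM\frac{W_0(x)}{W_0(y)}\lesssim
\left\{\begin{array}{ll}
{[-\alpha,\ 2+\alpha-2k-p]},&y<x\\
{[3\alpha-2-k-\mu,\ p-6]},&x<y
\end{array}\right\}\leq\e^{-\alpha|s|}.
\end{equation}
Since $D_0\tau=0$, for any $K\in\cS(M)$ we have
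\[
\partial_y\int\frac{K\omega}{u(x)-u(y)-i0}\dd x
=\int\frac{K\omega'+q^{-1}D_0(qK)\,\omega}{u(x)-u(y)-i0}\dd x,
\]
and $k^{-1}q^{-1}D_0(qK)\in\cS(M)$. Iterating this and applying Lemma \ref{lem:SIO}
gives $\norm{T\omega}_{n,W_0}\lesssim\norm\omega_{n,W_0}$. This handles the term
$F/\sqrt r$ in \eqref{eq:F}.

For the other term we use the first formula in \eqref{eq:T}:
\[
T(\beta\chi r^k)(y)=\beta(y)\int G\varphi\dd x,\qquad
\varphi=A(\chi r^k)=-(2k\chi'+\chi'')r^k.
\]
The function $\varphi$ is supported in $1/2\leq r\leq3/4$. There $r^2q\gtrsim1$ and
$|\partial_x^j\varphi|\lesssim k^{j+1}W_0$. A $y$-derivative of the integral acts on the
integrand as $D_0$, and $|D_0^jG|\lesssim k^{j-1}E$. So \eqref{eq:schurT} gives
$|\partial_y^jT(\beta\chi r^k)|\lesssim k^jW_0(y)\e^{-\alpha|y|}$, as required.

Now let $k=1$ and $p=6+\delta$. Only the region $y>0$ needs a new argument. By
\eqref{eq:G1} and \eqref{eq:ortho},
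\begin{equation}\label{eq:T1}
h(y)-\omega^{in}(y)=\frac{\beta(y)}{r_cu'(y)}\int_{-\infty}^yr^3\omega^{in}\dd x
=-\frac{b(y)}{u'(y)}\int_0^\infty\e^{3s}\omega^{in}(y+s)\dd s.
\end{equation}
(The first equality extends to all of $L^2_\beta$ because $r\beta\in L^2_\beta$.) Here
$b/u'=\cO(1)$, and $W_0(y+s)=\e^{-(7+\delta)s}W_0(y)$ for $y,s>0$. Minkowski's
inequality concludes the proof.
\end{proof}

\subsection{Vorticity decomposition}

\begin{proof}[Proof of \eqref{eq:dep}]
By \eqref{eq:rep} and Lemma \ref{lem:h}, it suffices to estimate \eqref{eq:profile} in
terms of $h$. Its kernel $K$ lies in $\cS(M)$, where now $M=r_c^2\brak r^{-8}E$. Define
\[
f_1=h+I_t\big[(1-\chi(r/r_c))K\big]h,\qquad f_2=I_t\big[\chi(r/r_c)K\big]h.
\]
The vector field
\[
X=\partial_x+\lambda\partial_y=\lambda D_0+\frac{1-\lambda}\tau D_1
\]
annihilates $u(x)-u(y)$. Since $\lambda=\cO(\lambda)$ and $\lambda=1$ on the diagonal,
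both coefficients on the right are $\cO(1+\lambda)$. For any kernel $\widetilde K$ in one
of our classes, integration by parts in $y$ gives
\[
\partial_xI_t[\widetilde K]h
=I_t[X\widetilde K+\widetilde K\partial_y\lambda]h+I_t[\lambda\widetilde K]h'.
\]
Let $l\leq n$. It follows that $k^{-l}\partial_x^l(f_1-h)$ and $k^{-l}\partial_x^lf_2$
are each of the form
\begin{equation}\label{eq:terms}
\sum_{j\leq l}I_t[K_j]\big(k^{-j}\partial_y^jh\big),\qquad
K_j\in\cS\big((1+\lambda)^nM\big).
\end{equation}
The kernels $K_j$ do not depend on $t$, and they are supported where the corresponding
cut-off is. By \eqref{eq:table},
\begin{equation}\label{eq:schur}
(1+\lambda)^nqM\frac{W_0(y)}{W_0(x)}\lesssim
\begin{cases}
{[2n-2\mu-2+3\alpha,\ p-8+\alpha]},&y<x,\\
\brak r^{-4}[2\nu-\alpha,\ 2n+4-2k-p],&x<y.
\end{cases}
\end{equation}

\paragraph{The term $f_1$.}
Since $n\leq\max(2,k)\leq\mu$, both entries in the first line of \eqref{eq:schur} are at
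most $-\alpha$. The second line is needed only for $|s|\leq\log2$, where it is bounded.
The oscillating factor in $I_t$ is a product of unimodular functions of $x$ and of $y$.
So Lemma \ref{lem:SIO} gives $\norm{f_1}_{n,W_0}\lesssim\norm h_{n,W_0}$.

\paragraph{The term $f_2$.}
Let $\gamma=(1-itu')^{-1}$. By Lemma \ref{lem:vortex}, $\gamma=\cO(\brak{tu'}^{-1})$, and
\begin{equation}\label{eq:time}
\brak{tu'(x)}^{-1}\lesssim\brak t^{-\sigma}\e^{2\sigma|x|},\qquad0\leq\sigma\leq1.
\end{equation}
For any function $a$ of one variable,
\begin{equation}\label{eq:IBP}
\e^{-iktu}a=(1+k^{-1}\partial)\big(\e^{-iktu}\gamma a\big)
-\e^{-iktu}k^{-1}\partial(\gamma a).
\end{equation}
We use this to integrate by parts once in $y$ in \eqref{eq:terms}. On the support of
$K_j$ we now have $s\leq\log(3/4)$. Hence $|\tau|\approx1$, there is no singularity, and
$\partial_y=D_0-\tau^{-1}D_1$ has bounded coefficients. We obtain
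\[
k^{-l}|\partial_x^lf_2|\lesssim\brak t^{-\sigma}\int_x^\infty
\e^{2\sigma|y|}(1+\lambda)^nqM\sum_{j\leq n+1}k^{-j}|\partial_y^jh|\dd y.
\]
For $x<y$ we have $\e^{2\sigma|y|}W_0(x)/W_\sigma(x)\leq\brak r^2[-2\sigma,2]$. With
\eqref{eq:schur} this gives
\[
\e^{2\sigma|y|}(1+\lambda)^nqM\frac{W_0(y)}{W_\sigma(x)}
\lesssim[2\nu-2\sigma-\alpha,\ 2n+6-2k-p].
\]
The first entry is at most $-\alpha$ because $\sigma\geq\nu$. The second is at most
$-\alpha$ if $n\leq k-1$, and also if $n=k=1$ and $p=6+\delta$. Young's inequality gives
$\norm{f_2}_{n,W_\sigma}\lesssim\brak t^{-\sigma}\norm h_{n+1,W_0}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:scat}]
By conjugation it suffices to consider $t\to+\infty$. For $h\in C_c^\infty$ we can write
\[
I_t[K]h(x)=\int\frac{\e^{ikt\xi}}{\xi+i0}\,a_x(\xi)\dd\xi,
\]
where $a_x$ is H\"older continuous and compactly supported, locally uniformly in $x$.
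Subtract from $a_x$ a smooth bump with the same value at $0$. The contribution of the
difference tends to zero by the Riemann--Lebesgue lemma. That of the bump does too,
because $\e^{ikt\xi}/(\xi+i0)=-i\int_{kt}^\infty\e^{it'\xi}\dd t'$. Both are locally
bounded in $x$, uniformly in $t$.

By density, $\e^{iktu}T^*(\e^{-iktu}h)\rightharpoonup h$ for every $h\in L^2_\beta$. For
$h=T\omega^{in}$ we have $\norm{\omega(t)}_\beta=\norm h_\beta$, so the convergence is
strong. Then $\omega(t)\rightharpoonup0$ by the Riemann--Lebesgue lemma. For the last
claim, \eqref{eq:dep} with $\delta/2$ bounds the profile in the weight
$\e^{-\delta|x|/2}W_\nu$. So its tails are uniformly small in $\norm\cdot_{0,W_\nu}$.
\end{proof}

\appendix

\section{From vorticity depletion to inviscid damping}\label{sec:ID}

\begin{proof}[Proof of \eqref{eq:ID}]
For $\nu\leq\sigma\leq1$, the function $\log w_\sigma$ is $(k-\delta)$-Lipschitz. The
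kernels of $A^{-1}$ and $k^{-1}\partial_xA^{-1}$ are bounded by $\e^{-k|s|}/(2k)$, and
$k^{-2}\partial_x^2A^{-1}=A^{-1}-k^{-2}$. By Young's inequality, these three operators
have norm $\lesssim k^{-1}$ for $\norm\cdot_{0,w_\sigma}$.

Applying \eqref{eq:IBP} $n$ times, we can write
\[
r^2\e^{-iktu}f=\sum_{l\leq n}(k^{-1}\partial_x)^l\big(\e^{-iktu}a_l\big),\qquad
|a_l|\lesssim r^2\brak{tu'}^{-n}\sum_{j\leq n}k^{-j}|\partial_x^jf|.
\]
Hence, for $j+n\leq2$ and any weight $W$,
\begin{equation}\label{eq:BS}
k^{1-j}\norm{\partial_x^jA^{-1}(r^2\e^{-iktu}f)}_{0,w_\sigma}
\lesssim\sup_x\frac{r^2W}{\brak{tu'}^nw_\sigma}\ \norm f_{n,W}.
\end{equation}
By \eqref{eq:time}, $\brak{tu'}^{-2}\lesssim\brak t^{-1-\sigma}\e^{2(1+\sigma)|x|}$ and
$\brak{tu'}^{-1}\lesssim\brak t^{-1}\e^{2|x|}$. Since $p\geq6-\delta$,
\[
r^2\e^{2(1+\sigma)|x|}W_0\leq w_\sigma,\qquad r^2\e^{2|x|}W_\sigma\leq w_\sigma,\qquad
r^2\e^{2|x|}W_0\leq w_\nu,\qquad r^2W_1\leq w_\nu.
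\]
For \eqref{eq:ur}, use \eqref{eq:BS} with $j=0$ and $(f,n,W)$ equal to $(f_1,2,W_0)$ and
$(f_2,1,W_\sigma)$. For \eqref{eq:ut}, use it with $j=1$, $\sigma=\nu$, and $(f,n,W)$
equal to $(f_1,1,W_0)$ and $(f_2,0,W_1)$. In each case \eqref{eq:dep} gives the stated
bound. This completes the proof of Theorem \ref{thm:main}.
\end{proof}

\section{Counterexamples}\label{sec:sharp}

In this appendix constants may depend on $k$ and, in parts (i) and (ii), on the datum.
We first record what decay of $\psi$ implies for the limiting profile.

\begin{lemma}\label{lem:holder}
Let $\omega^{in}$ be real and let $h=T\omega^{in}$ be continuous. Suppose that
$\norm{\psi(t)}_{0,w_\nu}\lesssim\brak t^{-1-\sigma}$ for $t\geq0$, where $0<\sigma<1$.
Then, for all real $\varphi\in C_c^\infty(\RR)$ and all $y$,
\begin{equation}\label{eq:holder}
\frac{r_c^2|h(y)|}{|u'(y)|}\Big|\int G(x,y)\varphi(x)\dd x\Big|
\lesssim\e^{-2\sigma|y|}\norm{w_\nu\varphi}_{L^2}.
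\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:holder}]
By \eqref{eq:rep} and the first formula in \eqref{eq:T},
\[
\int\psi(t)\varphi\dd x=\brak{\omega(t),\beta A^{-1}\varphi}_\beta
=\int_0^{u_0}\e^{-iktc}\,\Gamma(c)\dd c,\qquad
\Gamma(c)=\frac{r_c^2h(y)}{|u'(y)|}\int\overline G\varphi\dd x.
\]
Since $\psi(-t)=\overline{\psi(t)}$, the left side is
$\lesssim\brak t^{-1-\sigma}\norm{w_\nu\varphi}_{L^2}$ for all $t\in\RR$. By Fourier
inversion, the extension of $\Gamma$ by zero is $\sigma$-H\"older with constant
$\lesssim\norm{w_\nu\varphi}_{L^2}$. It remains to note that
$\min(c,u_0-c)\approx\e^{-2|y|}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
\emph{Part (i).} We bound $g$ from below for $x>y$. There $k^2+V>0$, so $g^2$ is convex.
It tends to zero, hence it is nonincreasing. By uniqueness for the ODE it never
vanishes. Thus $g>0$, and $\kappa=-g'/g\geq0$ solves
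\[
\kappa'=\kappa^2-k^2-V.
\]
By \eqref{eq:v} there is $s_0>0$, independent of $y$, such that $g\geq1/2$ for
$0\leq s\leq s_0$. For $s\geq s_0$ we have $\kappa^2\leq\sup_{s\geq s_0}(k^2+V)\lesssim1$,
since otherwise $\kappa$ would blow up at a finite $x$. Next,
\[
2\mu\kappa\leq\kappa^2+\mu^2=\kappa'+2\mu^2+(V-8).
\]
For $s\geq s_0$ and $x$ bounded above, Lemma \ref{lem:vortex} gives
\[
V=\frac{b(x)}{u_0-u(x)}\Big(1+\frac{u_0-c}{c-u(x)}\Big)=8+O(r^2+\e^{-2s}).
\]
Integrating, we get $\int_{y+s_0}^x\kappa\leq\mu s+C$. Hence $g(x,y)\gtrsim r_c^\mu$ for
$x$ in the support of $\omega^{in}$, as $y\to-\infty$. For such $y$ the integrand in
\eqref{eq:T} is $1/m(y)$ times a function of one sign. Therefore
\begin{equation}\label{eq:lower}
|h(y)|\gtrsim r_c^\mu\qquad\text{as }r_c\to0.
\end{equation}

The profile converges to $h$ by the proof of Corollary \ref{cor:scat}. A decomposition
as in the statement would thus give $r^{-\mu}h\in L^2((0,1),{\rm d}r/r)$, which
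contradicts \eqref{eq:lower}.

For the second claim we may assume $\sigma<1$, because
$\nu+\delta/2\leq\sqrt3-3/4<1$. In \eqref{eq:holder} take $\varphi=\varphi_0(\cdot-y)$,
with $\varphi_0\geq0$ a fixed bump supported in $(0,s_0)$. With \eqref{eq:lower} this
gives $r_c^\mu\lesssim r_c^{2\sigma+k-\delta}$ as $r_c\to0$. So $\sigma\leq\nu+\delta/2$.

\emph{Part (ii).} Here $\beta=6\brak r^{-8}$. Take a real smooth datum that vanishes near
the origin, equals $r^{-7+\delta/8}$ for large $r$, and satisfies \eqref{eq:ortho}. It
lies in $L^2_\beta$, and all $N_n$ are finite for $p=6-\delta/4$. By \eqref{eq:T1},
$h(y)\approx r_c^{-7+\delta/8}$ for large $r_c$. For a fixed bump $\varphi\geq0$,
\eqref{eq:G1} gives $|\int G\varphi\dd x|\approx r_c$. So \eqref{eq:holder} reads
$r_c^{-2+\delta/8}\lesssim r_c^{-2\sigma}$, which is false for $\sigma>1-\delta/16$.

\emph{Part (iii).} Fix a bump $h_0\geq0$ in $C_c^\infty(\RR)$ and a time $t_0$. By
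\eqref{eq:G1} and \eqref{eq:profile}, the datum $\omega^{in}=T^*(\e^{it_0u}h_0)$ is
\[
\omega^{in}=\e^{it_0u}h_0+r\beta J=-r^{-3}(r^2u'J)',\qquad
J(x)=\int_x^\infty\frac{r_c\,\e^{it_0u(y)}h_0(y)}{u'(y)}\dd y.
\]
The second expression gives \eqref{eq:ortho} and, by \eqref{eq:T1}, that
$T\omega^{in}=\e^{it_0u}h_0$. Near the origin $\omega^{in}$ is a bounded multiple of
$r\beta$. So $F$ is bounded and supported in a fixed compact subset of $(0,\infty)$, and
$N_0\lesssim1$ uniformly in $t_0$, for any choice of weight.

On the other hand, $\omega(t_0)=T^*h_0$ does not depend on $t_0$, and near the origin it
is a nonzero multiple of $r\beta$. Suppose the modified estimates held. Applying them at
$t=t_0$ on a compact interval, letting $t_0\to\infty$, and then enlarging the interval,
we would get $\norm{T^*h_0}_{0,W_0}<\infty$. This is false, because $W_0=r^{3-\delta}$
near the origin.
\end{proof}

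\begin{remark}
The exponent $k+2$ in \cite{BCV} can be traced to the assertion $Q_\infty\approx1$ in
their Theorem 4.2. In our normalization, it says that a homogeneous solution grows like
$r^{k+2}$ for $r_c\ll r\ll1$. In that range $V$ is close to $8$, so the growth exponent
is $\mu$. The two agree only for $k=1$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ag} S. Agmon, \emph{Lectures on exponential decay of solutions of second-order
elliptic equations}, Princeton University Press, 1982.

\bibitem{BG} A. P. Bassom and A. D. Gilbert, \emph{The spiral wind-up of vorticity in an
inviscid planar vortex}, J. Fluid Mech. \textbf{371} (1998), 109--140.

\bibitem{BCV} J. Bedrossian, M. Coti Zelati and V. Vicol, \emph{Vortex
axisymmetrization, inviscid damping, and vorticity depletion in the linearized 2D Euler
equations}, Ann. PDE \textbf{5} (2019), Paper 4. All statements and numbers quoted here
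refer to the 2017 version, arXiv:1711.03668.

\bibitem{BCJ} R. Beekie, S. Chen and H. Jia, \emph{Optimal linear inviscid damping and
vorticity depletion for non-monotonic shear flows}, arXiv:2610.08912.

\bibitem{BM} F. Bouchet and H. Morita, \emph{Large time behavior and asymptotic stability
of the 2D Euler and linearized Euler equations}, Physica D \textbf{239} (2010), 948--966.

\bibitem{DJ} J. Dahne and H. Jia, \emph{Dynamics of the linearized two-dimensional Euler
equation around the symmetric dipole}, arXiv:2611.35351.

\bibitem{IJ} A. D. Ionescu and H. Jia, \emph{Linear vortex symmetrization: the spectral
density function}, Arch. Ration. Mech. Anal. \textbf{246} (2022), 61--137.

\bibitem{LWZ} T. Li, D. Wei and Z. Zhang, \emph{Pseudospectral and spectral bounds for
the Oseen vortices operator}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{53} (2020),
993--1035.

\bibitem{RWWZ} S. Ren, L. Wang, D. Wei and Z. Zhang, \emph{Linear inviscid damping and
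vortex axisymmetrization via the vector field method}, J. Funct. Anal. \textbf{285}
(2023), 109919.

\bibitem{WZZ1} D. Wei, Z. Zhang and W. Zhao, \emph{Linear inviscid damping for a class of
monotone shear flow in Sobolev spaces}, Comm. Pure Appl. Math. \textbf{71} (2018),
617--687.

\bibitem{WZZ2} D. Wei, Z. Zhang and W. Zhao, \emph{Linear inviscid damping and vorticity
depletion for shear flows}, Ann. PDE \textbf{5} (2019), Paper 3.

\bibitem{WZZ3} D. Wei, Z. Zhang and W. Zhao, \emph{Linear inviscid damping and enhanced
dissipation for the Kolmogorov flow}, Adv. Math. \textbf{362} (2020), 106963.

\end{thebibliography}
\end{document}
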